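\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\allowdisplaybreaks

\begin{document}

\title[3D Navier--Stokes equations with weak nonlocal noise]{Stochastic 3D Navier--Stokes Equations in $\HH^{1/2}$: Arbitrarily Weak Nonlocal Noise and the Sharp Growth Threshold}
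\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, Li and Liu showed that a strong nonlocal It\^o noise makes the 3D Navier--Stokes equations globally well posed in the critical space $\HH^{1/2}$. We prove that every nonzero intensity suffices. The equation may also contain critical forces and a transport noise of any size allowed by stochastic parabolicity. For the noise $\phi(\|\nabla u\|_{L^2})u\,d\beta$, with $\phi$ nondecreasing and of at most quadratic growth, we find the exact threshold: solutions are global and bounded in probability, uniformly over bounded sets of critical data and forces, if and only if $\liminf_{r\to\infty}\phi(r)/r^2>0$. The necessity rests on the recent deterministic blow-up with smooth forcing. If uniformity is not required, global well-posedness persists below this threshold by an iterated logarithm. We also obtain exponential decay and ergodicity at every intensity.
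\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background of Navier--Stokes equations}

\subsubsection{Deterministic case}
The velocity of an incompressible fluid of unit viscosity solves
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla P=f,\qquad \nabla\cdot u=0 .
\end{equation}
The substitution $u\mapsto\lambda u(\lambda^2t,\lambda\xi)$, $f\mapsto\lambda^3f(\lambda^2t,\lambda\xi)$ preserves \eqref{NS}. It also preserves the $\dot H^{1/2}$-norm of the initial value, the $L^2_t\dot H^{-1/2}$-norm of the force, and the integral $\int\|\nabla u\|_{L^2}^4dt$. These quantities are called critical. Fujita and Kato \cite{FK} solved \eqref{NS} for data in $H^{1/2}$, locally in time in general and globally for small data. Smallness cannot be dropped when a force is present. OpenAI \cite{OAI} has constructed a finite-time singularity with a smooth force, and Lei and Ren \cite{LeiRen} have given a simplified proof.

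\subsubsection{Stochastic case}
Transport noise models the action of small turbulent scales on the flow \cite{MR}. For such noise, Agresti and Veraar \cite{AV1} proved local well-posedness in critical spaces, and global well-posedness with high probability for small data. Specially chosen transport noises give global solutions with high probability for large data too \cite{FL,Ag}. Superlinear It\^o noise can prevent blow-up with probability one \cite{TW,CL,BMX,HLL24}. Brandt and Kukavica \cite{BK} obtain high-probability results when such a noise acts through one velocity component.

\subsection{Well-posedness}
Our model equation, on the torus $\TT^3$, is
\begin{equation}\label{model}
du+[\cA u+B(u)]dt=F\,dt+[\sigma(u)+G]\,d\cW+\phi(\|\nabla u\|_{L^2})\,u\,d\beta,\qquad u(0)=x\in\HH^{1/2}.
\end{equation}
Here $\cA$ is the Stokes operator, $B$ is the convection term, and $\sigma(u)d\cW$ is an It\^o transport noise along vector fields $\zeta=(\zeta_i)_{i\ge1}$. The terms $F$ and $G$ are given forces, and $\beta$ is a real Brownian motion independent of $\cW$. The growth $\phi(r)\sim r^2$ is the one that respects the scaling. The closest earlier results are the following.
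\begin{itemize}
\item Hong, Li and Liu \cite[Theorem 1.1]{HLL} proved global well-posedness in $\HH^{1/2}$, with $F=G=0$, for a class of noises modelled on $\phi(r)=\alpha(1+r^2)$. The intensity $\alpha^2$ must exceed a threshold determined by Sobolev constants and by $\zeta$. The fields $\zeta_i$ must be $C^1$, with $\sum_i\|\zeta_i\|_{L^\infty}^2<1/8$.
\item For $H^1$ data on domains, Brze\'zniak, Zhang and Zhou \cite{BZZ} treat $|\phi(r)|\ge\alpha r^p$ with $p>2$, or with $p=2$ and $\alpha$ large. Brze\'zniak, Ferrario and Zanella \cite{BFZ} add a force and an additive noise when $p>2$.
\end{itemize}
In these works the noise is either supercritical or large. Our first result needs neither property. Theorem \ref{thG} gives a precise version for general noise coefficients, which contains \cite[Theorem 1.1]{HLL}.

\begin{theorem}\label{th1}
Let $\phi(r)=\alpha(1+r^2)$ with any $\alpha\ne0$. Let $\zeta$ be H\"older continuous with exponent larger than $1/2$, and suppose that $\sum_i(\zeta_i(\xi)\cdot e)^2<2$ for all $\xi\in\TT^3$ and all unit vectors $e$. Then \eqref{model} has a unique global solution for every $x\in\HH^{1/2}$ and all forces of finite critical norm. The solution depends continuously on $x$, and it is bounded in probability uniformly over bounded sets of data and forces.
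\end{theorem}

The constant $2$ is optimal (Remark \ref{remP}). So is the growth of $\phi$. We call the equation \emph{uniformly well posed} if it has unique global solutions with the uniform bound just described (Definition \ref{defU}).

\begin{theorem}\label{th2}
Let $\zeta=0$ and $\phi(r)=\alpha(1+r^2)^{p/2}$, with $\alpha,p\ge0$. Then \eqref{model} is uniformly well posed in $\HH^{1/2}$ if and only if $\alpha>0$ and $p=2$.
\end{theorem}

For $p>2$ some data have no local solution. For $p<2$ the uniform bound fails, and Theorem \ref{thS} shows that it fails for every nondecreasing $\phi$ of the class considered there with $\liminf\phi(r)/r^2=0$. Nevertheless, some noises that are weaker than the scaling still give global solutions (see Theorem \ref{thL}).

\begin{theorem}\label{th3}
Let $\zeta$ be as in Theorem \ref{th1} and Lipschitz, let $F=G=0$, and let
\[
\phi(r)=\alpha r^2\big(\log\log(e^e+r)\big)^{-1/3},\qquad\alpha\ne0 .
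\]
Then \eqref{model} has a unique global solution for every $x\in\HH^{1/2}$, and it depends continuously on $x$.
\end{theorem}

Two questions are left open. For $p<2$ we prove that the bounds are lost, but not that an individual solution explodes. We also do not know whether the iterated logarithm is optimal.

\subsection{Long-time behavior}
For strong noise and no forces, \cite[Theorems 1.2 and 1.3]{HLL} give exponential decay and a unique invariant measure. For supercritical noise with forces, \cite{BFZ} gives the existence of invariant measures. We obtain both conclusions for the critical noise at every intensity (see Theorem \ref{thE}).

\begin{theorem}\label{th4}
In the setting of Theorem \ref{th1}, an invariant measure exists whenever $F$ and $G$ are deterministic and independent of time. If $F=G=0$, then $|u(t)|_{1/2}$ decays exponentially, in mean and almost surely, and $\delta_0$ is the only invariant measure.
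\end{theorem}

\subsection{Strategy of the proof}
The main steps are as follows.

$\bullet$ \textbf{A Lyapunov function adapted to the intensity.} As in \cite{TW,BMX,HLL}, the noise enters through the It\^o correction of a concave function of $X=|u|_{1/2}^2$. Viscosity controls the convection term for small $X$, as in \cite{FK}, and a weak noise controls it for large $X$. A similar division of roles appears in \cite{BK}. The difficulty is the range in between, where the concavity of a power or a logarithm is too small. This range is compact. We can therefore add as much concavity there as we wish, at the price of a constant factor at infinity. The resulting function plays the part of the scale function in Feller's test \cite[Section 5.5]{KS}.

$\bullet$ \textbf{Increasing concavity.} Below the scaling, the required concavity $L$ increases with $|u|_1$, and the price is a power of $e^{L}$. An $\HH^1$-estimate bounds $\log|u|_1$ linearly in $S=\int|u|_1^4dt$. If $L$ is a small multiple of $\log\log|u|_1$, the price is at most $1+S$. This still gives a bound for $\log(1+S)$.

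$\bullet$ \textbf{Rescaling a deterministic singularity.} We shrink the solution of \cite{OAI,LeiRen} to a small scale. The critical norm of its force stays bounded, while a subcritical noise has too little time to act.

$\bullet$ \textbf{Direct construction.} Local solutions come from a truncated fixed-point argument in the spirit of \cite{AV2}. No compactness argument is needed, so the $\HH^1$-conditions on the noise in \cite{HLL} can be dropped.

Section \ref{sec2} fixes the notation. Section \ref{sec3} proves the results on well-posedness, and Section \ref{sec4} those on long-time behavior. The proof of the transport estimate and a maximal inequality are in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Notations and definitions}
Let $\TT^3=\RR^3/(2\pi\mathbb Z)^3$ and $\Lambda=(-\Delta)^{1/2}$. We write $\HH^s$ for the real, mean-zero, divergence-free fields with $|u|_s:=\|\Lambda^su\|_{L^2}<\infty$, and $(\cdot,\cdot)_s$ for the inner product. Then
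\begin{equation}\label{interp}
|u|_s\le|u|_{s'}\quad(s\le s'),\qquad |u|_1^2\le|u|_{1/2}|u|_{3/2}.
\end{equation}
The orthogonal projection onto $\HH^0$ is $\cP$, and $\cA=\Lambda^2$. The Hilbert--Schmidt norm of $\cL_2(l^2;\HH^s)$ is $\|\cdot\|_s$. For paths we use the norm
\[
\cE_t^s(u)=\sup_{r\le t}|u(r)|_s+\Big(\int_0^t|u|_{s+1}^2dr\Big)^{1/2},\qquad \cE_t=\cE_t^{1/2}.
\]
By \eqref{interp}, $\|u\|_{L^4(0,t;\HH^1)}\le\cE_t(u)$.

We fix a filtered probability space satisfying the usual conditions, with independent $l^2$-cylindrical Brownian motions $\cW$ and $\hat\cW$. The first component of $\hat\cW$ is $\beta$. The letter $M$ denotes a continuous local martingale with $M_0=0$ on the stochastic interval under consideration. Both $M$ and the constants $C$ may change from line to line.

\subsection{Bilinear and transport operators}
Let $B(u,v)=\cP((u\cdot\nabla)v)$ and $B(u)=B(u,u)$. We have $(B(u),u)_0=0$ and
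\begin{equation}\label{B}
|B(u,v)|_{-1/2}\le C|u|_1|v|_1,\qquad |B(u,v)|_0+|B(v,u)|_0\le C|u|_1|v|_1^{1/2}|v|_2^{1/2}.
\end{equation}
These bounds follow from H\"older's inequality, the embeddings $H^1\subset L^6$, $H^{1/2}\subset L^3$, $L^{3/2}\subset H^{-1/2}$, and Agmon's inequality.

For $h\in l^2$ let $\sigma(u)h=\sum_ih_i\cP((\zeta_i\cdot\nabla)u)$. We impose the stochastic parabolicity condition, as in \cite{AV1}.

\begin{hypothesis}\label{hs}
The map $\zeta:\TT^3\to l^2(\mathbb N;\RR^3)$ is H\"older continuous with some exponent $\eta>1/2$, and
\[
\mu:=\sup_{\xi\in\TT^3,\ |e|=1}\ \sum_i(\zeta_i(\xi)\cdot e)^2<2 .
\]
\end{hypothesis}

We put $\theta=(2-\mu)/8$. The next lemma is proved in Section \ref{sec5}.

\begin{lemma}\label{lemsig}
Under Hypothesis \ref{hs}, $\|\sigma(u)\|_0^2\le\mu|u|_1^2$. For $s=1/2$, and also for $s=1$ if $\zeta$ is Lipschitz,
\begin{equation}\label{sig}
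\|\sigma(u)+G\|_s^2\le(2-4\theta)|u|_{s+1}^2+C\big(|u|_s^2+\|G\|_s^2\big).
\end{equation}
\end{lemma}

\section{Well-posedness}\label{sec3}

\subsection{Mathematical framework and main results}
We study the more general equation
\begin{equation}\label{eq}
du+[\cA u+B(u)]dt=F\,dt+[\sigma(u)+G]\,d\cW+g(t,u)\,d\hat\cW,\qquad u(0)=x,
\end{equation}
where $g:[0,\infty)\times\HH^{3/2}\to\cL_2(l^2;\HH^{1/2})$ is measurable. The forces $F$ and $G$ are progressively measurable, and we always assume that
\[
\cI_T:=\int_0^T\big(|F|_{-1/2}^2+\|G\|_{1/2}^2\big)dt<\infty\quad\text{a.s., for every }T>0 .
\]

\begin{definition}
Let $\tau$ be a bounded stopping time. An \emph{$\HH^s$-solution on $[0,\tau]$} is an adapted process with paths in $C([0,\tau];\HH^s)\cap L^2(0,\tau;\HH^{s+1})$ such that, almost surely, $\int_0^\tau\|g(t,u)\|_s^2dt<\infty$ and the integrated form of \eqref{eq} holds in $\HH^{s-1}$. It is \emph{global} if it is a solution on every $[0,T]$. Unless stated otherwise, $s=1/2$.
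\end{definition}

\begin{definition}\label{defU}
Equation \eqref{eq} is \emph{uniformly well posed} if it has a unique global solution for all $x\in\HH^{1/2}$ and all $F,G$ as above, and if, for all $R,T>0$,
\begin{equation}\label{U}
\lim_{K\to\infty}\ \sup\big\{\PP(\cE_T(u)>K):\ |x|_{1/2}\le R,\ \cI_T\le R\text{ a.s.}\big\}=0 .
\end{equation}
\end{definition}

Throughout the paper we abbreviate
\[
X=|u|_{1/2}^2,\qquad a=\|g(t,u)\|_{1/2}^2,\qquad b=\sum_i\big(g(t,u)h_i,u\big)_{1/2}^2,
\]
where $(h_i)$ is the standard basis of $l^2$.

\begin{hypothesis}\label{hg}
The following hold for all $t\ge0$ and $u,v\in\HH^{3/2}$.
\begin{enumerate}[(G1)]
\item We have $g(t,0)=0$. For all $R,\varepsilon>0$ there is $C_{R,\varepsilon}$ such that, if $|u|_{1/2},|v|_{1/2}\le R$,
\[
\|g(t,u)-g(t,v)\|_{1/2}\le\varepsilon|u-v|_{3/2}+C_{R,\varepsilon}\big(1+|u|_{3/2}+|v|_{3/2}\big)|u-v|_{1/2}.
\]
\item There are constants $\kappa>0$, $\gamma\in(1,2]$ and $C$ such that
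\[
\kappa|u|_1^4X^2+aX\le C(1+X^2)+\gamma b .
\]
\end{enumerate}
\end{hypothesis}

\begin{remark}
The assumptions of \cite{HLL} imply ours.
\begin{itemize}
\item Their conditions $\sum_i\|\zeta_i\|_{L^\infty}^2<1/8$ and $\sum_i\|\Lambda\zeta_i\|_{L^\infty}^2<\infty$ give Hypothesis \ref{hs} with $\mu<1/8$ and any $\eta<1$.
\item Their $(\mathbf H_g^1)$ gives (G1), by \eqref{interp} and Young's inequality.
\item Their $(\mathbf H_g^2)$ gives (G2) with the same $\gamma$. They require a lower bound on $\kappa$, whereas here $\kappa>0$ is arbitrary.
\end{itemize}
Their $(\mathbf H_g^3)$ and $(\mathbf H_g^4)$ are not needed. A coefficient given only on $[0,T]$ is extended by $g(t,\cdot)=g(T,\cdot)$.
\end{remark}

\begin{remark}\label{remR}
We call $g$ \emph{radial} if $g(t,u)h=h_1\phi(|u|_1)u$, so that \eqref{eq} becomes \eqref{model}. We call $\phi$ \emph{admissible} if $\phi\in C^1([0,\infty))$ and $|\phi'(r)|\le C(1+r)$. In that case, for $|u|_{1/2},|v|_{1/2}\le R$,
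\[
\|g(u)-g(v)\|_{1/2}\le C(1+|u|_1^2)|u-v|_{1/2}+CR(1+|u|_1+|v|_1)|u-v|_1,
\]
and (G1) follows from \eqref{interp} and Young's inequality. Moreover, $a=\phi^2X$ and $b=\phi^2X^2$, with $\phi=\phi(|u|_1)$. If $\liminf_{r\to\infty}|\phi(r)|/r^2>0$, then $\phi(r)^2\ge\varrho r^4-C$ for some $\varrho>0$. Hence (G2) holds for every $\gamma\in(1,2]$, with $\kappa=(\gamma-1)\varrho$.
\end{remark}

\begin{theorem}\label{thG}
Suppose that Hypotheses \ref{hs} and \ref{hg} hold.
\begin{enumerate}[\rm(i)]
\item Equation \eqref{eq} is uniformly well posed.
\item If $\gamma<2$, there is a constant $C$, independent of $x$, $T$ and the forces, such that
\begin{equation}\label{mom}
\sup_{t\le T}\EE|u(t)|_{1/2}^{2-\gamma}+\EE\int_0^T|u|_{3/2}^{2-\gamma}dt\le C\big(1+|x|_{1/2}^{2-\gamma}+T+\EE\cI_T\big).
\end{equation}
\item If $x_n\to x$ in $\HH^{1/2}$, then $\cE_T(u(\cdot,x_n)-u(\cdot,x))\to0$ in probability for every $T$. If $F,G,g$ are deterministic and independent of time, the solutions define a Feller semigroup on $\HH^{1/2}$.
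\end{enumerate}
\end{theorem}

\begin{theorem}\label{thS}
Let $\zeta=0$ and let $g$ be radial.
\begin{enumerate}[\rm(i)]
\item Let $\phi\ge0$ be admissible and nondecreasing. Then \eqref{eq} is uniformly well posed if and only if $\liminf_{r\to\infty}\phi(r)/r^2>0$. If this lower limit is zero, there are times $T_n\to0$ and smooth deterministic forces $F_n$, bounded in $L^2(0,\infty;\HH^{-1/2})$, with the following property. With probability at least $1-1/n$, the solution $u_n$ with $x=0$, $F=F_n$, $G=0$ exists on $[0,T_n]$ and satisfies $\cE_{T_n}(u_n)\ge n$.
\item Let $\phi(r)=\alpha(1+r^2)^{p/2}$ with $\alpha\ne0$ and $p>2$, and let $F=G=0$. Suppose that $x\in\HH^{1/2}$ has a solution on $[0,\tau]$ with $\PP(\tau>0)>0$. Then $x\in\HH^s$ for all $s<1-1/p$. In particular, some $x\in\HH^{1/2}$ have no local solution.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thL}
Suppose that Hypothesis \ref{hs} holds with $\zeta$ Lipschitz, and that $\int_0^T(|F|_0^2+\|G\|_1^2)dt<\infty$ a.s.\ for every $T$. Let $g$ be radial, with $\phi$ admissible and
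\begin{equation}\label{loglog}
\lim_{r\to\infty}\frac{\phi(r)^2\log\log r}{r^4}=\infty .
\end{equation}
Then \eqref{eq} has a unique global solution for every $x\in\HH^{1/2}$, and the conclusion of Theorem \ref{thG}\,{\rm(iii)} holds.
\end{theorem}

In view of Remark \ref{remR}, these three theorems imply Theorems \ref{th1}, \ref{th2} and \ref{th3}, respectively.

\begin{remark}\label{remP}
The condition $\mu<2$ cannot be relaxed, for the usual reason. Take $\zeta_1=(0,0,c)$ with $c^2\ge2$, and $\zeta_i=0$ for $i\ge2$. Let $F=G=0$, let $g$ be radial with $\phi$ admissible, and let $x=(h(\xi_3),0,0)\in\HH^{1/2}\setminus\HH^{3/2}$.

A unique local solution would be invariant under translations in $\xi_1$ and $\xi_2$. Then $u_3=0$ and $B(u)=0$, and the Fourier coefficients would satisfy
\[
|\hat u_k(t)|=E_t\,e^{(c^2/2-1)|k|^2t}|\hat x_k|,\qquad E_t:=\exp\Big(\int_0^t\phi(|u|_1)\,d\beta-\frac12\int_0^t\phi(|u|_1)^2dr\Big).
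\]
Thus $u(t)\notin\HH^{3/2}$ for every $t$, which contradicts the definition of a solution.
\end{remark}

\subsection{Local solutions}

\begin{proposition}\label{local}
Assume Hypothesis \ref{hs} and one of the following.
\begin{enumerate}[\rm(a)]
\item $s=1/2$ and {\rm(G1)} holds.
\item $s=1$, $\zeta$ is Lipschitz, $g$ is radial with $\phi$ admissible, and $\int_0^T(|F|_0^2+\|G\|_1^2)dt<\infty$ a.s.\ for every $T$.
\end{enumerate}
Then every $\mathscr F_0$-measurable $x\in\HH^s$ has a maximal $\HH^s$-solution $u$ on a stochastic interval $[0,\tau_*)$, with $\tau_*>0$ a.s. Every other $\HH^s$-solution is a restriction of $u$, and
\begin{equation}\label{crit}
\lim_{t\uparrow\tau_*}\cE_t^s(u)=\infty\quad\text{a.s.\ on }\{\tau_*<\infty\}.
\end{equation}
If $u,v$ are global solutions with the same forces and deterministic initial values $x,y$, then for $R>0$ and $\delta\in(0,1)$,
\begin{equation}\label{stab}
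\PP\big(\cE_T^s(u-v)>\delta\big)\le\PP\big(\cE_T^s(u)\ge R\big)+C_{R,T}\,\delta^{-2}|x-y|_s^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $\cE=\cE^s$ in this proof. Let $\cN(u)=(-B(u),g(t,u))$, which takes values in $Y=\HH^{s-1}\times\cL_2(l^2;\HH^s)$. Then $\cN(0)=0$, and for $|u|_s,|v|_s\le R$,
\begin{equation}\label{Lip}
|\cN(u)-\cN(v)|_Y\le\varepsilon|u-v|_{s+1}+C_{R,\varepsilon}\big(1+|u|_{s+1}+|v|_{s+1}\big)|u-v|_s .
\end{equation}
For $B$ this follows from \eqref{B}, \eqref{interp} and Young's inequality. For $g$ it is (G1) in case (a), and in case (b) the map $g$ is Lipschitz on bounded subsets of $\HH^1$.

\smallskip\noindent\textbf{Step 1. Uniqueness and stability.}
Let $u,v$ be two solutions and $w=u-v$. Let $\rho$ be the first time at which $\cE_t(u)\ge R$ or $\cE_t(w)\ge1$. Apply It\^o's formula \cite[Theorem 4.2.5]{LR}, \eqref{sig}, and \eqref{Lip} with $\varepsilon$ small. Up to time $\rho$ we get
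\[
d|w|_s^2+\theta|w|_{s+1}^2dt\le|w|_s^2\,d\Gamma+dM,\qquad \Gamma_t=C_R\int_0^t\big(1+|u|_{s+1}^2+|v|_{s+1}^2\big)dr .
\]
Therefore
\[
e^{-\Gamma_t}|w(t)|_s^2+\theta\int_0^te^{-\Gamma}|w|_{s+1}^2dr\le|w(0)|_s^2+M_t,\qquad \Gamma_{\rho\wedge T}\le C_{R,T}.
\]
Lemma \ref{max} now gives uniqueness and \eqref{stab}.

\smallskip\noindent\textbf{Step 2. The linear problem.}
By \eqref{sig}, the pair $(\cA,\sigma)$ is coercive in the triple $\HH^{s+1}\subset\HH^s\subset\HH^{s-1}$. By \cite[Theorem 4.2.4]{LR} and localization, the equation
\begin{equation}\label{lin}
dz+\cA z\,dt=(F+n_1)dt+[\sigma(z)+G]d\cW+n_2\,d\hat\cW,\qquad z(0)=x,
\end{equation}
has a unique global $\HH^s$-solution for every progressive $n=(n_1,n_2)$ with paths in $L^2_{\rm loc}([0,\infty);Y)$. Let $\mathcal Sn$ be the solution with $x$, $F$ and $G$ equal to zero. It\^o's formula and the Burkholder--Davis--Gundy inequality give a constant $K_0$ with
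\[
\EE\,\cE_1(\mathcal Sn)^2\le K_0^2\,\EE\|n\|_{L^2(0,1;Y)}^2 .
\]

\smallskip\noindent\textbf{Step 3. Local existence.}
Splitting $\Omega$ into $\mathscr F_0$-sets, we may assume $|x|_s\le R-2$. Let $z$ solve \eqref{lin} with $n=0$. Put $\ell=1/(8K_0)$ and $\varepsilon=\ell/2$, and choose $r\in(0,1/2]$ with $7rC_{R,\varepsilon}\le\ell/2$. The stopping time
\[
\tau=r^2\wedge\inf\big\{t:\ |z(t)|_s\ge R-1,\ \text{or }\|z\|_{L^2(0,t;\HH^{s+1})}\ge r,\ \text{or }\|\cN(z)\|_{L^2(0,t;Y)}\ge\ell r\big\}
\]
is positive. If $t\le\tau$ and $\cE_t(w),\cE_t(w')\le2r$, then \eqref{Lip} yields
\begin{equation}\label{small}
\|\cN(z+w)-\cN(z+w')\|_{L^2(0,t;Y)}\le\ell\,\cE_t(w-w'),\qquad \|\cN(z+w)\|_{L^2(0,t;Y)}\le3\ell r .
\end{equation}

Let $\chi$ be equal to $1$ on $[0,r]$, equal to $0$ on $[2r,\infty)$, and affine in between. For paths with $w(0)=0$ put
\[
\chi_w(t)=\mathbf 1_{\{t\le\tau\}}\chi(\cE_t(w)),\qquad \tilde\cN(w)=\chi_w\,\cN(z+w),\qquad t_w=\tau\wedge\inf\{t:\cE_t(w)\ge2r\}.
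\]
Given two paths, we may assume by symmetry that $t_{w'}\le t_w$. Write
\[
\tilde\cN(w)-\tilde\cN(w')=(\chi_w-\chi_{w'})\cN(z+w)+\chi_{w'}\big(\cN(z+w)-\cN(z+w')\big).
\]
The first term vanishes after $t_w$, and the second vanishes after $t_{w'}$. Also $|\chi_w-\chi_{w'}|\le r^{-1}\cE_1(w-w')$. By \eqref{small}, the difference has $L^2(0,1;Y)$-norm at most $4\ell\,\cE_1(w-w')$.

Hence $\mathcal S\tilde\cN$ is a contraction, with constant $1/2$, on the adapted processes with $w(0)=0$ and $\EE\,\cE_1(w)^2<\infty$. If $w$ is its fixed point, then $z+w$ solves \eqref{eq} up to the positive time $\tau\wedge\inf\{t:\cE_t(w)\ge r\}$.

\smallskip\noindent\textbf{Step 4. The maximal solution.}
Let $\mathscr T$ be the set of bounded stopping times up to which a solution exists. By uniqueness, $\mathscr T$ is closed under maxima. Its essential supremum $\tau_*$ is therefore an increasing limit of elements of $\mathscr T$, and this defines $u$ on $[0,\tau_*)$. Step 3 also applies when the filtration and the coefficients are shifted by a bounded stopping time. Thus every element of $\mathscr T$ is a.s.\ strictly smaller than $\tau_*$.

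Let $\rho_j=j\wedge\tau_*\wedge\inf\{t<\tau_*:\cE_t(u)\ge j\}$. By \eqref{Lip}, the process $n=\mathbf 1_{[0,\rho_j)}\cN(u)$ is square integrable in time. The corresponding solution of \eqref{lin} extends $u$ to $[0,\rho_j]$. Hence $\rho_j\in\mathscr T$, so $\rho_j<\tau_*$ for every $j$. This proves \eqref{crit}.
\end{proof}

\subsection{Energy estimates}
In this subsection we assume Hypothesis \ref{hs} and (G1), and $u$ is the maximal $\HH^{1/2}$-solution. By \eqref{B} and Young's inequality,
\[
2|\langle B(u)-F,\Lambda u\rangle|\le2\theta|u|_{3/2}^2+C\big(|u|_1^4+|F|_{-1/2}^2\big).
\]
Together with It\^o's formula and \eqref{sig}, this gives a constant $c_1=c_1(\zeta)>0$ such that
\begin{equation}\label{dX}
dX\le\big[-2\theta|u|_{3/2}^2+c_1|u|_1^4+c_1X+a\big]dt+c_1\,d\cI+dM,\qquad d\langle M\rangle\ge4b\,dt .
\end{equation}
Here $M$ is the martingale part of $X$, and the last inequality uses the independence of $\cW$ and $\hat\cW$.

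For $\gamma\in[1,2]$ and $L\ge0$ define
\[
V_L(r)=\int_0^r(1+y)^{-\gamma/2}\exp\Big(-\frac{Ly}{1+y}\Big)dy,\qquad
m_L(r)=-\frac{V_L''(r)}{V_L'(r)}=\frac{\gamma}{2(1+r)}+\frac{L}{(1+r)^2}.
\]
The function $V_L$ is increasing, concave and unbounded in $r$. It is nonincreasing in $L$, and
\begin{equation}\label{V}
e^{-L}(1+r)^{-\gamma/2}\le V_L'(r)\le(1+r)^{-\gamma/2}\le1 .
\end{equation}
Put
\[
Q_L=c_1|u|_1^4+c_1X+a-2m_L(X)\,b .
\]

\begin{lemma}\label{lemLy}
There is $r_0\in(0,1]$ with the following property. Let $L_t\ge0$ be a continuous, nondecreasing, adapted process. Suppose that $Q_{L_t}\le C_0$ for a.e.\ $t$ with $X_t>r_0$, where $C_0\ge0$ is a constant. Then, for $t<\tau_*$,
\begin{equation}\label{Ly}
V_{L_t}(X_t)+\theta\int_0^tV_{L_r}'(X_r)|u|_{3/2}^2dr\le V_0(X_0)+(C_0+\theta)t+c_1\cI_t+M_t .
\end{equation}
\end{lemma}

\begin{proof}
By (G1) with $v=0$ and $R=1$, there is $C'$ such that $a\le\frac\theta2|u|_{3/2}^2+C'(1+|u|_{3/2}^2)X$ whenever $X\le1$. Also $|u|_1^4\le X|u|_{3/2}^2$. Take $r_0=1\wedge\frac{\theta}{2(c_1+C')}$. Since $m_Lb\ge0$, we obtain
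\[
Q_L\le\theta\big(1+|u|_{3/2}^2\big)\qquad\text{for }X\le r_0\text{ and all }L\ge0 .
\]
Thus $Q_{L_t}\le\theta|u|_{3/2}^2+C_0+\theta$ for a.e.\ $t$. It\^o's formula, \eqref{dX} and $\partial_LV_L\le0$ give
\[
dV_{L}(X)\le V_L'(X)\big[(-2\theta|u|_{3/2}^2+Q_L)dt+c_1\,d\cI\big]+dM .
\]
Integrate, and use $V_L'\le1$ and $V_L\le V_0$.
\end{proof}

The next lemma is where the lower bound on the intensity is removed.

\begin{lemma}\label{lemQ}
Assume {\rm(G2)}, and let $L=\max\{2/r_0,\ 8c_1/(\kappa r_0^2)\}$. Then there is a constant $C_0$ such that $Q_L\le C_0$ whenever $X>r_0$.
\end{lemma}

\begin{proof}
Let $X>r_0$, so that $X/(1+X)\ge r_0/2$. Put
\[
\omega=\frac{2m_L(X)X}{\gamma}=\frac X{1+X}+\frac{2LX}{\gamma(1+X)^2}\le1+2L .
\]
Since $\gamma\le2$, the choice of $L$ gives
\[
\omega\ge\frac{X+Lr_0/2}{1+X}\ge1,\qquad \kappa\omega X\ge\frac{\kappa Lr_0^2}4\ge2c_1 .
\]
Multiplying (G2) by $\omega/X$, we find
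\[
2m_L(X)b\ge\omega a+\kappa\omega X|u|_1^4-C\omega(X^{-1}+X).
\]
Now use $\omega\ge1$, $c_1\le\kappa\omega X/2$ and $|u|_1^4\ge X^2$. With a constant $C''$ depending on $L$ and $r_0$, we get
\[
Q_L\le-\frac\kappa2\,\omega X|u|_1^4+C''(1+X)\le-\frac\kappa2X^3+C''(1+X).
\]
The right side is bounded above.
\end{proof}

\subsection{Proof of Theorem \ref{thG}}
Fix $L$ as in Lemma \ref{lemQ}, so that \eqref{Ly} holds. Denote its left side by $Z_t$. If $Z\le K$ on $[0,t]$, then $X\le V_L^{-1}(K)$ on $[0,t]$ and
\[
\int_0^t|u|_{3/2}^2dr\le\frac{K}{\theta\,V_L'(V_L^{-1}(K))}.
\]
Thus $\cE_t(u)$ is bounded by a constant depending on $K$ but not on the data.

By Lemma \ref{max}, $Z$ is a.s.\ bounded on $[0,\tau_*\wedge T)$ for every $T$. Hence \eqref{crit} gives $\tau_*=\infty$ a.s. If $|x|_{1/2}\le R$ and $\cI_T\le R$, the same lemma gives
\[
\PP\Big(\sup_{t\le T}Z_t>K\Big)\le\frac{V_0(R^2)+(C_0+\theta)T+c_1R}{K}.
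\]
This proves \eqref{U}, and hence (i).

Let $\gamma<2$. By \eqref{V}, we have $r^{1-\gamma/2}\le C(1+V_L(r))$ and $V_0(r)\le Cr^{1-\gamma/2}$. Since $1+X\le2|u|_{3/2}^2$ when $|u|_{3/2}\ge1$, we also have
\[
|u|_{3/2}^{2-\gamma}\le1+2e^LV_L'(X)|u|_{3/2}^2 .
\]
Taking expectations in \eqref{Ly} by Lemma \ref{max} yields \eqref{mom}.

For (iii), let $n\to\infty$ and then $R\to\infty$ in \eqref{stab}. In the autonomous case, the Markov property follows from uniqueness in the standard way. The Feller property follows from the convergence in probability. \qed

\subsection{Proof of Theorem \ref{thS}}
We use the following deterministic result. It is needed only for the necessity in part (i).

\begin{theorem}[{\cite{OAI}; \cite[Corollary 1.3]{LeiRen}}]\label{blow}
There are a force $f\in C_c^\infty((0,\infty)\times\RR^3;\RR^3)$ and a smooth solution $(U,P)$ of \eqref{NS} on $[0,1)\times\RR^3$ such that $U(0)=0$, the functions $U(t)$ and $P(t)$ are supported in a fixed compact set, and $\|U(t)\|_{L^\infty}\to\infty$ as $t\uparrow1$.
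\end{theorem}

This solution satisfies
\begin{equation}\label{div}
\int_0^1\|\nabla U\|_{L^2}^4dt=\infty .
\end{equation}
Otherwise the classical energy estimates and Gronwall's lemma would bound $U$ in $L^\infty_tH^1\cap L^2_tH^2$, and then in $L^\infty_tH^2\subset L^\infty_{t,\xi}$.

\smallskip\noindent\textbf{Proof of (i).}
If the lower limit is positive, Theorem \ref{thG} applies by Remark \ref{remR}. Suppose that it is zero, and fix $n$. By \eqref{div} there is $t_0<1$ with $\|\nabla U\|_{L^4(0,t_0;L^2)}\ge n+1$. Put $D=1+\sup_{t\le t_0}\|\nabla U(t)\|_{L^2}$.

For large $\lambda$, the rescaled solution and force are supported in $(-\pi,\pi)^3$, and we regard them as functions on $\TT^3$. Let
\[
U_\lambda(t,\xi)=\lambda U(\lambda^2t,\lambda\xi),\qquad F_\lambda=\cP\big[\lambda^3f(\lambda^2t,\lambda\xi)\big].
\]
A compactly supported divergence-free field has mean zero, so $U_\lambda(t)\in\HH^2$. We have
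\[
\partial_tU_\lambda+\cA U_\lambda+B(U_\lambda)=F_\lambda,\qquad |U_\lambda(t)|_1=\lambda^{1/2}\|\nabla U(\lambda^2t)\|_{L^2}.
\]
The embedding $L^{3/2}\subset H^{-1/2}$ gives
\[
\int_0^\infty|F_\lambda|_{-1/2}^2dt\le C\int_0^\infty\|f\|_{L^{3/2}}^2dt,
\]
and this bound does not depend on $\lambda$ or $n$.

Let $u$ be the maximal $\HH^1$-solution with $x=0$, $F=F_\lambda$ and $G=0$, and let $\tau_*$ be its lifetime. It is also an $\HH^{1/2}$-solution. Put $w=u-U_\lambda$, $r=D\lambda^{1/2}$ and
\[
\rho=\tau_*\wedge t_0\lambda^{-2}\wedge\inf\{t<\tau_*:|w(t)|_1\ge\lambda^{1/2}\}.
\]
On $[0,\rho)$ we have $|u|_1,|U_\lambda|_1\le r$. Since $B(u)-B(U_\lambda)=B(u,w)+B(w,U_\lambda)$, \eqref{B} gives
\[
2|(B(u)-B(U_\lambda),\cA w)_0|\le Cr|w|_1^{1/2}|w|_2^{3/2}\le|w|_2^2+Cr^4|w|_1^2 .
\]
By It\^o's formula and the monotonicity of $\phi$,
\[
d|w|_1^2+|w|_2^2dt\le\big[CD^4\lambda^2|w|_1^2+\phi(r)^2r^2\big]dt+dM\qquad\text{on }[0,\rho).
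\]
The bracket is bounded. By Lemma \ref{max}, $\int_0^\rho|w|_2^2dt<\infty$ a.s., so \eqref{crit} gives $\rho<\tau_*$. Gronwall's lemma yields $\EE|w(\rho)|_1^2\le e^{CD^4}\phi(r)^2r^2\lambda^{-2}$. Therefore
\[
\PP(\rho<t_0\lambda^{-2})\le\lambda^{-1}\EE|w(\rho)|_1^2\le e^{CD^4}D^6\,\frac{\phi(r)^2}{r^4}.
\]

The constant $D$ does not depend on $\lambda$. We can thus choose $\lambda\ge n$, large enough for the support condition, so that the right side is at most $1/n$. Put $F_n=F_\lambda$ and $T_n=t_0\lambda^{-2}$. On $\{\rho=T_n\}$ we have $\|w\|_{L^4(0,T_n;\HH^1)}\le1$, and so
\[
\cE_{T_n}(u)\ge\|u\|_{L^4(0,T_n;\HH^1)}\ge\|\nabla U\|_{L^4(0,t_0;L^2)}-1\ge n .
\]
Hence the equation is not uniformly well posed.

\smallskip\noindent\textbf{Proof of (ii).}
We may assume $x\ne0$. After decreasing $\tau$, we may also assume $|u|_{1/2}\ge|x|_{1/2}/2$ on $[0,\tau]$. The definition of a solution then gives $\int_0^\tau\phi(|u|_1)^2dt<\infty$, that is, $u\in L^{2p}(0,\tau;\HH^1)$.

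The exponential $E$ of Remark \ref{remP} is continuous and positive on $[0,\tau]$. By It\^o's formula, $v=u/E$ solves $\partial_tv+\cA v=-B(u)/E$. Hence
\[
e^{-t\cA}x=v(t)+\int_0^te^{-(t-r)\cA}E_r^{-1}B(u(r))\,dr .
\]
We have $|e^{-t\cA}h|_1\le Ct^{-3/4}|h|_{-1/2}$, and $|B(u)|_{-1/2}\in L^p(0,\tau)$ by \eqref{B}. Define $q$ by $1/q=1-1/(2p)$. Since $p>2$, we have $q<4/3$, so $t^{-3/4}\in L^q(0,\tau)$. By Young's convolution inequality, the integral above lies in $L^{2p}(0,\tau;\HH^1)$. So does $v$.

Fix a sample point with $\tau>0$. The decreasing function $|e^{-t\cA}x|_1$ lies in $L^{2p}$ near $0$, so it is $O(t^{-1/(2p)})$. Taking $t=4^{-j}$ gives
\[
\sum_{2^{j-1}<|k|\le2^j}|\hat x_k|^2\le C\,4^{-j(1-1/p)} .
\]
Thus $x\in\HH^s$ for all $s<1-1/p$. Finally, $1-1/p>1/2$. \qed

\subsection{Proof of Theorem \ref{thL}}
We first take an $\mathscr F_0$-measurable $x\in\HH^1$. Let $u$ be the maximal $\HH^1$-solution, with lifetime $\tau_*$. Fix $T$, and let $\Xi$ denote a.s.\ finite positive random variables that may change from line to line. Put
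\[
S_t=\int_0^t|u|_1^4dr,\qquad \ell_t=\log\log\Big(e^e+\sup_{r\le t}|u(r)|_1\Big).
\]

\noindent\textbf{Step 1. Growth of the $\HH^1$-norm.}
Let $Y=1+|u|_1^2$. By \eqref{B}, \eqref{sig} and the bound $\phi(r)^2\le C(1+r^4)$,
\[
dY+2\theta|u|_2^2dt\le C(1+|u|_1^4)Y\,dt+C\big(|F|_0^2+\|G\|_1^2\big)dt+dM .
\]
Multiply by $e^{-C(t+S_t)}$ and apply Lemma \ref{max}. This gives
\[
Y_t+\int_0^t|u|_2^2dr\le\Xi\,e^{CS_t},\qquad t<\tau_*\wedge T .
\]
By \eqref{crit}, it therefore suffices to bound $S$ on $[0,\tau_*\wedge T)$. The same estimate shows that
\begin{equation}\label{ell}
e^{\ell_t}\le\Xi\,(1+S_t),\qquad t<\tau_*\wedge T .
\end{equation}

\noindent\textbf{Step 2. A bound for $S$.}
We apply Lemma \ref{lemLy} with $\gamma=1$ and $L_t=2/r_0+\ell_t/4$. Let $X>r_0$. Then $L_tX\ge1+X$. Since $a=\phi^2X$ and $b=\phi^2X^2$,
\[
2m_{L_t}(X)b-a=\phi^2X\,\frac{2L_tX-1-X}{(1+X)^2}\ge\phi^2L_t\frac{X^2}{(1+X)^2}\ge\frac{r_0^2}{16}\,\phi(|u|_1)^2\,\ell_t .
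\]
By \eqref{loglog} there is a deterministic $R_0\ge1$ such that, for $|u|_1\ge R_0$, the right side is at least $2c_1|u|_1^4\ge c_1|u|_1^4+c_1X$. For $|u|_1<R_0$ we have $c_1|u|_1^4+c_1X\le2c_1R_0^4$. In both cases $Q_{L_t}\le2c_1R_0^4$, so \eqref{Ly} holds.

By Lemma \ref{max}, the left side of \eqref{Ly} is a.s.\ bounded on $[0,\tau_*\wedge T)$. By \eqref{V}, $V_L(r)\ge2e^{-L}(\sqrt{1+r}-1)$. Hence $\sqrt{1+X_t}\le\Xi e^{L_t}$. Using \eqref{V}, \eqref{interp} and \eqref{ell}, we obtain
\[
V_{L_t}'(X_t)|u|_{3/2}^2\ge e^{-L_t}(1+X_t)^{-3/2}|u|_1^4\ge\Xi^{-1}e^{-4L_t}|u|_1^4\ge\Xi^{-1}\frac{|u|_1^4}{1+S_t}.
\]
The time integral of the left side is bounded. The time integral of $|u|_1^4/(1+S)$ is $\log(1+S)$. Thus $S$ is bounded on $[0,\tau_*\wedge T)$, and $\tau_*=\infty$ a.s.

\smallskip\noindent\textbf{Step 3. Data in $\HH^{1/2}$.}
Now let $u$ be the maximal $\HH^{1/2}$-solution with $x\in\HH^{1/2}$, and let $\tau_*$ be its lifetime. By Fubini's theorem, for a.e.\ $t_0>0$ we have $u(t_0)\in\HH^1$ a.s.\ on $\{t_0<\tau_*\}$. Steps 1 and 2 give a global $\HH^1$-solution starting from $\mathbf 1_{\{t_0<\tau_*\}}u(t_0)$ at time $t_0$. By uniqueness, it agrees with $u$ on $[t_0,\tau_*)$. Hence \eqref{crit} gives $\tau_*=\infty$ a.s.\ on $\{t_0<\tau_*\}$. Let $t_0\downarrow0$.

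Continuous dependence and the Feller property follow from \eqref{stab} as before. \qed

\section{Long-time behavior}\label{sec4}

\subsection{Main results}

\begin{theorem}\label{thE}
Suppose that Hypothesis \ref{hs} holds.
\begin{enumerate}[\rm(i)]
\item Let $F=G=0$, and let $g$ be radial with $\phi$ admissible and $\liminf_{r\to\infty}|\phi(r)|/r^2>0$. Then there are $\lambda,C>0$ such that, for every $x\in\HH^{1/2}$,
\[
\EE|u(t)|_{1/2}\le Ce^{-\lambda t}|x|_{1/2}\quad(t\ge0),\qquad \sup_{t\ge0}e^{\lambda t}|u(t)|_{1/2}<\infty\quad\text{a.s.}
\]
Moreover, $\delta_0$ is the unique invariant measure.
\item Let Hypothesis \ref{hg} hold with $\gamma<2$, and let $F,G,g$ be deterministic and independent of time. Then there is an invariant measure $\pi$ with $\int|x|_{3/2}^{2-\gamma}\pi(dx)<\infty$.
\end{enumerate}
\end{theorem}

\subsection{Proof of decay estimates}
A large transport noise can increase the $\HH^{1/2}$-norm even for small solutions, so we pass to an equivalent norm. Choose $\varrho,R_0>0$ such that $\phi(r)^2\ge\varrho r^4$ for $r>R_0$. Put
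\[
Z=X+K|u|_0^2,\qquad K=\frac{c_1(1+R_0^2)}{2-\mu},
\]
so that $X\le Z\le(1+K)X$. Since $(B(u),u)_0=0$, Lemma \ref{lemsig} gives
\[
d|u|_0^2\le\big[-(2-\mu)|u|_1^2+\phi^2|u|_0^2\big]dt+dM .
\]
Add $K$ times this inequality to \eqref{dX}. The term $-c_1(1+R_0^2)|u|_1^2$ absorbs $c_1X$, and it also absorbs $c_1|u|_1^4$ when $|u|_1\le R_0$. Therefore
\[
dZ\le\big[-2\theta|u|_{3/2}^2+c_1|u|_1^4\mathbf 1_{\{|u|_1>R_0\}}+\phi^2Z\big]dt+dM,\qquad d\langle M\rangle\ge4\phi^2Z^2dt .
\]

Let $r_1=1\wedge(\theta/c_1)$, $L=2c_1/(\varrho r_1^2)$ and
\[
\Psi(r)=\int_0^ry^{-1/2}\exp\Big(-\frac{Ly}{1+y}\Big)dy .
\]
Then $2e^{-L}\sqrt r\le\Psi(r)\le2\sqrt r$, and $r\Psi'(r)\ge\frac12e^{-L}\Psi(r)$. Before the first zero of $Z$, It\^o's formula gives
\[
d\Psi(Z)\le\Psi'(Z)\Big[-2\theta|u|_{3/2}^2+c_1|u|_1^4\mathbf 1_{\{|u|_1>R_0\}}-\frac{2L\phi^2Z^2}{(1+Z)^2}\Big]dt+dM .
\]
If $Z\le r_1$, then $c_1|u|_1^4\le\theta|u|_{3/2}^2$ by \eqref{interp}. If $Z>r_1$, then $Z/(1+Z)\ge r_1/2$, and the third term in the bracket absorbs the second. In both cases the bracket is at most $-\theta|u|_{3/2}^2\le-\theta Z/(1+K)$.

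With $\lambda=\theta e^{-L}/(2+2K)$, we conclude that
\[
e^{\lambda t}\Psi(Z_t)\le\Psi(Z_0)+M_t
\]
before the first zero of $Z$. From that time on, $u=0$ by uniqueness. Lemma \ref{max} gives the almost sure estimate. Stopping when $Z$ reaches $1/j$ and letting $j\to\infty$ gives the estimate in mean, by Fatou's lemma. \qed

\subsection{Proof of ergodicity}
In case (i), $u=0$ is a solution, so $\delta_0$ is invariant. Let $\pi$ be any invariant measure, and let $\varphi$ be bounded and continuous on $\HH^{1/2}$. By the decay estimate and dominated convergence,
\[
\int\varphi\,d\pi=\int\EE\varphi(u(t,x))\,\pi(dx)\longrightarrow\varphi(0)\qquad(t\to\infty).
\]
Hence $\pi=\delta_0$.

In case (ii), \eqref{mom} shows that $T^{-1}\int_0^T\EE|u(t,0)|_{3/2}^{2-\gamma}dt$ is bounded for $T\ge1$. The embedding $\HH^{3/2}\subset\HH^{1/2}$ is compact, so the time-averaged laws are tight. The semigroup is Feller, and the Krylov--Bogoliubov theorem gives an invariant measure $\pi$. The moment bound passes to $\pi$ because $|\cdot|_{3/2}$ is lower semicontinuous on $\HH^{1/2}$. \qed

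\section{Appendix}\label{sec5}

\subsection{Proof of Lemma \ref{lemsig}}
By density we may take $u$ smooth. For any smooth vector field $w$ we have, pointwise,
\begin{equation}\label{pt}
\sum_i|(\zeta_i\cdot\nabla)w|^2\le\mu|\nabla w|^2 .
\end{equation}
Taking $w=u$ gives the first claim.

A periodic function $h\in C^\eta$ satisfies $\Lambda^{1/2}h(\xi)=c\int_{\RR^3}(h(\xi)-h(\xi+y))|y|^{-7/2}dy$. Hence
\[
\big[\Lambda^{1/2}((\zeta_i\cdot\nabla)u)-(\zeta_i\cdot\nabla)\Lambda^{1/2}u\big](\xi)=c\int_{\RR^3}\big((\zeta_i(\xi)-\zeta_i(\xi+y))\cdot\nabla\big)u(\xi+y)\,\frac{dy}{|y|^{7/2}} .
\]
By Minkowski's inequality, the $L^2(\TT^3;l^2)$-norm of this commutator is at most
\[
C|u|_1\int_{\RR^3}\min\{1,|y|^\eta\}\,|y|^{-7/2}dy .
\]
The integral is finite because $\eta>1/2$. The projection $\cP$ is a contraction and commutes with $\Lambda$. So \eqref{pt} with $w=\Lambda^{1/2}u$ gives
\[
\|\sigma(u)\|_{1/2}\le\sqrt\mu\,|u|_{3/2}+C|u|_1 .
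\]
If $\zeta$ is Lipschitz, the product rule and \eqref{pt} with $w=\partial_ju$ give $\|\sigma(u)\|_1\le\sqrt\mu\,|u|_2+C|u|_1$. Since $\mu<2-4\theta$, the bound \eqref{sig} follows from \eqref{interp} and Young's inequality. \qed

\subsection{A maximal inequality}
We record a standard fact.

\begin{lemma}\label{max}
Let $Z,H\ge0$ be continuous adapted processes on a stochastic interval $[0,\tau)$. Suppose that $H$ is nondecreasing and $Z\le H+M$. Then, for all $K,K'>0$,
\[
\PP\Big(\sup_{t<\tau}Z_t>K,\ \sup_{t<\tau}H_t\le K'\Big)\le\frac{K'}K .
\]
In particular, $Z$ is a.s.\ bounded on the event that $H$ is bounded. Moreover, $\EE Z_\rho\le\EE H_\rho$ for every stopping time $\rho<\tau$.
\end{lemma}

\begin{proof}
Restrict to $\{H_0\le K'\}$ and stop when $H$ exceeds $K'$. Up to that time, $K'+M$ is a nonnegative local martingale that dominates $Z$. The first claim follows from localization and the maximal inequality for nonnegative supermartingales. The last claim follows from localization and Fatou's lemma.
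\end{proof}

\end{document}
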